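\documentclass[12pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mb}{\mathbb}

\title{\vspace{-1cm}A One-Round Proof of the Park--Pham Theorem\\with Optimal Convergence Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bell showed that the Park--Pham Theorem holds with failure probability $\epsilon$ at density $48q\log(\ell/\epsilon)$, which is best possible up to the constant. His proof shrinks a hypergraph over many random rounds, repeats the rounds that go badly, and controls the repetitions with a Chernoff bound. We give a simpler proof, in which each hyperedge is truncated just once, by an explicit rule. A single expectation then gives a linear recurrence inequality for the failure probability. Solving it proves Bell's theorem and lowers the leading constant to 16.
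\end{abstract}

\section{Introduction}
How dense must a random graph be before it is likely to have a perfect matching? How much denser must it be before the chance of having none drops to one in a million? The Park--Pham Theorem answers the first question, up to a logarithmic factor, for every increasing property. A theorem of Bell addresses the second. We will derive both from one inequality.

Let $H$ be a hypergraph whose vertex set $X$ is finite, and let $\ell\ge1$ be an integer. We call $H$ \underline{$\ell$-bounded} if none of its hyperedges has more than $\ell$ vertices. A family $G$ of subsets of $X$ \underline{undercovers} $H$ if each hyperedge of $H$ has a subset that belongs to $G$.

\begin{definition}[\cite{KahnKalai}]
For $q\in(0,1)$, we call $H$ \underline{$q$-small} if it is undercovered by some $G$ with $\sum_{R\in G}q^{|R|}\le\frac12$.
\end{definition}

Write \underline{$X_p$} for the random set that keeps each vertex independently with probability $p$, with the convention that $X_p=X$ when $p>1$. Logarithms are to base 2. The quantity we study is the \underline{failure probability}
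\[f(p)=\mb{P}(X_p\text{ contains no hyperedge of }H).\]
Park and Pham \cite{ParkPham}, developing the methods of \cite{ALWZ,FKNP}, settled a conjecture of Kahn and Kalai \cite{KahnKalai} by proving the following.

\begin{theorem}[Park--Pham Theorem]\label{kkpp}
There is a constant $C$ such that $f(Cq\log(2\ell))<\frac12$ whenever $H$ is $\ell$-bounded and not $q$-small.
\end{theorem}

Bell found the optimal way to replace $\frac12$ by an arbitrary $\epsilon$. A simpler proof of his result is the purpose of this paper.

\begin{theorem}[\cite{Bell}, Theorem 3]\label{MainTheorem}
If $H$ is $\ell$-bounded and not $q$-small, then for every $\epsilon\in(0,1)$,
\[f\left(48q\log\left(\frac\ell\epsilon\right)\right)<\epsilon.\]
\end{theorem}

Section 2 proves a recurrence inequality for $f$, from which Theorem \ref{kkpp} is immediate. Section 3 solves the recurrence to obtain Theorem \ref{MainTheorem}. Neither section uses any outside result. Section 4 compares the argument with earlier proofs and records what it borrows from them.

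\section{Proof of the Park--Pham Theorem}
From now on, $H$ is $\ell$-bounded and not $q$-small. In particular $H$ has a hyperedge, so $f(p)=0$ for $p\ge1$ and we need only consider $p\le1$. Set $r=16q$, and let $m$ be the integer with $\ell<2^m\le2\ell$.

\begin{proposition}\label{rec}
If $mr\le p\le1$, then
\[f(p)\le\sum_{i=1}^m4^{-i}f(p-ir).\]
\end{proposition}

\begin{proof}
Give the vertices independent uniform labels in $[0,1]$. For $0\le i\le m$, let $W_i$ be the set of vertices with label at most $p-ir$, and let
\[H_i=\{S\in H:|S\setminus W_i|<2^i\}.\]
Thus $W_0\supseteq\dots\supseteq W_m$, each $W_i$ is distributed as $X_{p-ir}$, and $H_m=H$.

\medskip\noindent\emph{The cover.} Suppose that $W_0$ contains no hyperedge, so that $H_0=\emptyset$. For each $S\in H$, take the least $i\ge1$ with $S\in H_i$ and define the \underline{tail} of $S$ to be $T(S)=S\setminus W_{i-1}$. Since $S\notin H_{i-1}$ and $T(S)\subseteq S\setminus W_i$,
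\begin{equation}\label{size}
2^{i-1}\le|T(S)|<2^i.
\end{equation}
Let $G$ be the family of inclusion-minimal tails; it undercovers $H$. If instead $W_0$ contains a hyperedge, let $G=\emptyset$. As $H$ is not $q$-small,
\begin{equation}\label{lower}
f(p)\le2\,\mb{E}\sum_{R\in G}q^{|R|}.
\end{equation}

\noindent\emph{Its expected weight.} For $1\le i\le m$, let
\[K_i=\bigcap\{S\setminus W_i:S\in H_i,\ S\subseteq W_{i-1}\},\]
with $K_i=\emptyset$ if there is no such $S$. We claim that every fixed $R\subseteq X$ with $2^{i-1}\le|R|<2^i$ satisfies
\begin{equation}\label{redraw}
r^{|R|}\,\mb{P}(R\in G)\le\mb{P}(R\subseteq K_i).
\end{equation}
To see this, draw all the labels, and then independently redraw the labels of $R$. The left side of \eqref{redraw} is the probability that $R\in G$ for the old labelling and that all the redrawn labels land in $(p-ir,\,p-(i-1)r]$. The new labelling has the same distribution as the old, so it suffices to show that on this event, $R\subseteq K_i$ for the new labelling.

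In this paragraph, $W_i$, $W_{i-1}$, $H_i$ and $T$ refer to the old labelling. By \eqref{size}, $R=S_0\setminus W_{i-1}$ for some $S_0\in H_i$. Hence the redrawing leaves $W_i$ and $H_i$ unchanged and enlarges $W_{i-1}$ to $W_{i-1}\cup R$, a set that contains $S_0$. Any $S\in H_i$ contained in this set has
\[T(S)\subseteq S\setminus W_{i-1}\subseteq R,\]
where the first inclusion holds because the index defining $T(S)$ is at most $i$. Since $R$ is a minimal tail, equality holds throughout, and so $R\subseteq S\setminus W_i$. This proves \eqref{redraw}.

Now $K_i$ has at most $2^i-1$ vertices, and it is empty whenever $W_i$ contains a hyperedge. Its expected number of nonempty subsets is therefore at most $2^{2^i-1}f(p-ir)$. Combining this with \eqref{lower}, \eqref{redraw} and $q/r=1/16$, we get
\[f(p)\le2\sum_{i=1}^m\ \sum_{R:\,2^{i-1}\le|R|<2^i}16^{-|R|}\,\mb{P}(R\subseteq K_i)\le\sum_{i=1}^m16^{-2^{i-1}}\,2^{2^i}f(p-ir).\]
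The $i$th coefficient equals $4^{-2^{i-1}}$, which is at most $4^{-i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kkpp} from Proposition \ref{rec}]
Take $C=16$ and $p=r\log(2\ell)\ge mr$. Since $f\le1$, we have $f(p)\le\sum_{i\ge1}4^{-i}=\frac13$.
\end{proof}

\section{Proof of Theorem \ref{MainTheorem}}
To get the optimal rate, we feed Proposition \ref{rec} back into itself in place of the trivial bound $f\le1$.

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
We show by induction on $\lfloor p/r\rfloor$ that for all $p\in[0,1]$,
\begin{equation}\label{tail}
f(p)<2^{m-p/r}.
\end{equation}
If $p<mr$, the right side exceeds 1. Otherwise, Proposition \ref{rec} and the induction hypothesis give
\[f(p)\le\sum_{i=1}^m4^{-i}\,2^{m-p/r+i}=2^{m-p/r}\sum_{i=1}^m2^{-i}<2^{m-p/r}.\]

Now let $p=48q\log(\ell/\epsilon)=3r\log(\ell/\epsilon)$, which we may assume is at most 1. If $\ell\ge2$, then \eqref{tail} gives $f(p)<2\ell(\epsilon/\ell)^3<\epsilon$.

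If $\ell=1$, then either $\emptyset\in H$ and $f(p)=0$, or $H$ consists of $n$ singletons. In the latter case $nq>\frac12$, because $H$ undercovers itself, and so $f(p)=(1-p)^n\le2^{-pn}<\epsilon^{24}<\epsilon$.
\end{proof}

\section{Why This Proof Is Simpler}
Bell's proof \cite{Bell} begins with the Park--Pham counting lemma for random sets of a fixed size. It applies the lemma repeatedly, each time to a new hypergraph built from the outcome of the previous round. Each round is tested for success, and a failed round is tried again. Markov's inequality bounds the chance that a round fails, a Chernoff bound shows that enough rounds succeed, and a limiting argument transfers the result to $X_p$.

Two later papers simplify the proof of Theorem \ref{kkpp}. Tran and Vu \cite{TranVu} organize the rounds as an induction with a strengthened hypothesis. They also prove an $\epsilon$-dependent statement, but its base case is Theorem \ref{MainTheorem}, which they quote from Bell. Park and Vondr\'ak \cite{ParkVondrak} work directly with product measures, which removes the transfer between models. They keep the rounds, and their theorem is for $\epsilon=\frac12$.

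Our proof departs from these in two places. First, the cover is not built recursively. The tail of a hyperedge depends only on the labels of its own vertices, and we pass to minimal sets only once. Thus $G$ undercovers $H$ by definition, and there is no process to condition on and no non-smallness to maintain from round to round.

Second, the dependence on $\epsilon$ needs no probabilistic argument of its own. It comes from the observation that $K_i$ is empty when $W_i$ contains a hyperedge, which supplies the factor $f(p-ir)$ in Proposition \ref{rec}. This factor does the work of the success test, the repeated rounds and the Chernoff bound. The only calculation left is a geometric series.

Several ingredients are inherited. Inequality \eqref{redraw} is a form of the minimum fragment argument of Park and Pham \cite{ParkPham}: once a minimal leftover set is added to the random set, it lies in every hyperedge that appears. Inclusion-minimal fragments are used in \cite{TranVu,ParkVondrak}, and Campos and Cheng \cite[Section 3.1]{CamposCheng} phrase the count through an intersection of hyperedges, as we do. Geometrically decreasing size bounds go back to \cite{ALWZ,FKNP}, and ours are the powers of two in \cite{ParkVondrak}. Fragments relative to several random sets also appear in Pham's work on selector processes \cite{Pham}, and the coupling by uniform labels is standard.

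The closest precedents we know for the factor $f(p-ir)$ are \cite[Lemma 1]{ParkVondrak}, which retains a factor of the \emph{success} probability, and \cite[Lemma 3.3]{CamposCheng}, which counts fragments after conditioning on failure. We have not seen the recurrence of Proposition \ref{rec} elsewhere.

Finally, the simplification costs nothing in Bell's constants. Inequality \eqref{tail} shows that
\[f\left(16q\log\left(\frac{2\ell}{\epsilon}\right)\right)<\epsilon,\]
which improves on Theorem \ref{MainTheorem} for every $\ell\ge2$. We can also recover Bell's value $C=8$ in Theorem \ref{kkpp}, although smaller values are known \cite{TranVu,ParkVondrak}. The proofs of \eqref{lower} and \eqref{redraw} work for any $r>0$, so take $r=8q$ and $p=r\log(2\ell)$. For $t\ge2^{i-1}$, the set $K_i$ has at most $\binom{2t-1}{t}$ subsets of size $t$. This leads to the same series as in \cite{Bell}:
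\[f(p)\le2\sum_{t\ge1}\binom{2t-1}{t}8^{-t}=\sqrt2-1<\frac12.\]

\end{document}
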